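# Mixing and un-mixing in logarithmic time by Lipschitz flows with no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$, every bounded mean-zero function can be $\kappa$-mixed to scale $\varepsilon$ in time $C\log\frac1{\kappa\varepsilon}$ by a $1$-Lipschitz incompressible flow that vanishes on the boundary. The constant does not depend on the function, and the flow does not depend on $\kappa$ or $\varepsilon$. We also characterize the domains on which random flows of this kind mix all $L^2$ data exponentially in mean square. Finally, every permutation of cubes of side $h$ can be realized exactly, outside a set of measure $\kappa$, in the optimal time $C\log\frac1{h\kappa}$. This gives the sharp un-mixing time.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a bounded domain and let $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. Call $u:\mathbb R^d\times[0,\infty)\to\mathbb R^d$ **admissible** if it is divergence free, $1$-Lipschitz in $x$, zero for $x\notin\Omega$, and smooth in $\Omega\times[0,\infty)$.

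An admissible flow satisfies $|u|\le\delta$. Its flow map $X_t$ preserves $\Omega$ and Lebesgue measure, and $X_t^{\pm1}$ are $e^t$-Lipschitz. The solution of $\rho_t+u\cdot\nabla\rho=0$ is $\rho(t)=\rho_0\circ X_t^{-1}$, which we extend by zero outside $\Omega$. On the unit cube, an admissible flow satisfies the no-slip, no-flow and periodic boundary conditions simultaneously, and $\|\nabla u(\cdot,t)\|_p\le1$ for every $p\in[1,\infty]$.

Following Yao and Zlatoš [YZ], a mean-zero $f\in L^\infty(\Omega)$ is **$\kappa$-mixed to scale $\varepsilon$** if its average over $B(x,\varepsilon)\cap\Omega$ has absolute value at most $\kappa\|f\|_\infty$ for every $x\in\Omega$. Throughout, $\kappa,\varepsilon\in(0,\frac12]$.

### Previous results

Let $p_*=\frac{3+\sqrt5}2$. On the square, under the constraint $\|\nabla u(\cdot,t)\|_p\le 1$, Yao and Zlatoš obtained the following mixing times for arbitrary data.

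- With no-flow or periodic conditions, the time is $C|\log\kappa\varepsilon|$ for $p<p_*$. There is an extra iterated logarithm at $p=p_*$. For $p>p_*$ the time is $C\kappa^{-\nu_p}|\log\kappa\varepsilon|^{1+\nu_p}$, where $\nu_p=\frac{p^2-3p+1}{3p^2-p}$.
- With the no-slip condition, $C\kappa^{-1+1/p}$ is added for $p<\infty$. For $p=\infty$ the time is $C\kappa^{-1}|\log\kappa\varepsilon|^2$.

They left open whether $p_*$ is critical. They also showed that a set resolved at scale $2^{-n}$ can be un-mixed, with error $4\kappa$, in time $C\kappa^{-1+1/p}n^{2-1/p}$.

For $p>1$, Crippa and De Lellis [CD] proved that mixing can require time $c|\log\varepsilon|$. Alberti, Crippa and Mazzucato [ACM] attained this rate with Lipschitz flows for special data. Elgindi and Zlatoš [EZ] built time-periodic no-flow mixers on cubes that are exponential for bounded data in $H^s$, $s>0$, again only for $p<p_*$. They also showed that no single flow mixes all bounded data at a common rate.

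On tori, Lipschitz and smooth exponential mixers are now known [BBP, BCG, ELM, Me, JZ]. The periodic analogue of Theorem 1(a) below on $\mathbb T^2$ can be deduced from the two-point estimates in [BCG], so we claim no novelty for it. These constructions do not treat walls, which are known to slow down smooth flows [G].

For $p=1$, Bou-Rabee and Cooperman [BC] recently disproved Bressan's conjecture by mixing a half-torus superexponentially. Realizing permutations of cubes by flows goes back to Shnirelman; see [SZ] for estimates of the kinetic cost, which does not control $\nabla u$.

To my knowledge, the bounds of [YZ] have remained the best known for arbitrary data in a domain with walls, and for un-mixing.

### New results

**Theorem 1 (mixing).** *Let $\Omega$ be a bounded Lipschitz domain. There are $C,\lambda>0$, depending only on $\Omega$, with the following properties.*

*(a) For every mean-zero $\rho_0\in L^\infty(\Omega)$ there is an admissible flow such that*
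$$\|\rho(t)\|_{H^{-1}(\mathbb R^d)}\le Ce^{-\lambda t}\|\rho_0\|_2\qquad(t\ge0),$$
*and such that, for all $\kappa$ and $\varepsilon$, $\rho(t)$ is $\kappa$-mixed to scale $\varepsilon$ at every time $t\ge C\log\frac1{\kappa\varepsilon}$.*

*(b) There is a single admissible flow such that $\|\rho(t)\|_{H^{-1}(\mathbb R^d)}\le C_se^{-\lambda st}\|\rho_0\|_{H^s(\Omega)}$ for all $s\in(0,1]$, all mean-zero $\rho_0\in H^s(\Omega)$, and all $t\ge0$.*

Thus $p_*$ is not critical. The time $C|\log\kappa\varepsilon|$ holds for all $p\le\infty$, for all three boundary conditions, and in all dimensions. Theorem 1 follows from an exact characterization.

**Theorem 2.** *For a bounded domain $\Omega$ the following are equivalent.*

*(i) There is $C$ such that $\|f\|_2\le C\|\delta\nabla f\|_2$ for all mean-zero $f\in C^\infty(\Omega)\cap L^2(\Omega)$.*

*(ii) There are a random admissible flow and $C,\gamma>0$ such that, for all $f,g\in L^2(\Omega)$ with $f$ mean-zero,*
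$$\mathbb E\Big|\int_\Omega f\,(g\circ X_t)\Big|^2\le Ce^{-\gamma t}\|f\|_2^2\|g\|_2^2\qquad(t\ge0).\tag{1}$$

Condition (i) is the improved Poincaré inequality. It holds on all bounded John domains, hence on bounded Lipschitz domains [H, DD]. For bounded simply connected planar domains it is equivalent to the John condition [JKK, Corollary 2.1].

All cubes and boxes below are axis-parallel. A **permutation** of finitely many congruent cubes with disjoint interiors acts by a translation on each cube and by the identity elsewhere.

**Theorem 3 (arbitrary rearrangements).** *Let $\Omega$ be a bounded Lipschitz domain. There is $C=C(\Omega)$ with the following property. For every permutation $\pi$ of cubes of side $h\le1$ with interiors in $\Omega$, and every $\kappa$, there is a smooth admissible flow, compactly supported in $\Omega$, such that*
$$|\{x:X_T(x)\ne\pi(x)\}|\le\kappa,\qquad T=C\log\frac1{h\kappa}.$$

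**Corollary 4 (un-mixing).** *Let $\Omega=(0,1)^d$ and $h=1/N$ with $N\in\mathbb N$. Suppose that $A\subset\Omega$ satisfies $|A\triangle A'|\le\eta$ for some union $A'$ of cubes of the grid of side $h$. Then some admissible flow satisfies*
$$\big|X_T(A)\,\triangle\,\{x\in\Omega:x_1<|A|\}\big|\le2\eta+\kappa,\qquad T=C_d\log\frac1{h\kappa}.$$

The hypothesis of the un-mixing theorem in [YZ] gives $h=2^{-n}$ and $\eta\le\frac32\kappa$, by rounding $A$ to its majority value on each square. So the same error $4\kappa$ is reached in time $C(n+\log\frac1\kappa)$, for every $p$.

### Sharpness

By [CD], the dependence on $\varepsilon$ in Theorem 1 is optimal for every $p>1$. We do not claim optimality for $p=1$, and the flow in Theorem 1(b) is not time-periodic.

*Theorem 3 is optimal in both parameters.* In the unit cube with $1/h$ even, let $\pi$ shift every other slab $\{jh<x_1<(j+1)h\}$ by $\frac12e_2$ modulo $1$. Let $\kappa<\frac15$. The points $x$ and $x+5\kappa he_1$ lie in different slabs for a set of $x$ of measure greater than $2\kappa$. Hence $X_T$ separates some such pair by $\frac12$, and $e^T\ge(10h\kappa)^{-1}$.

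*So is Corollary 4.* Let $A$ consist of every other slab, including the last one, and let $\kappa\le\frac18$. Considering the pairs $x,x+he_1$ gives $1-h-2\kappa\le2e^Th$. If $2\kappa\le h$, some point with $x_1>1-2\kappa$ must also reach $\{x_1<\frac12\}$, so $e^T\ge(4\kappa)^{-1}$. Thus $T\ge\frac12\log\frac1{h\kappa}-C$.

*Lipschitz regularity cannot be improved to uniform $C^1$ regularity.* Suppose $\nabla u$ has a time-independent modulus of continuity $\omega$ on the closed cube. No-slip and incompressibility give $|u_1|\le x_1\omega(x_1)$. Moving from $x_1=\frac12$ to $x_1=2\varepsilon$ then takes time $\gg\log\frac1\varepsilon$, so $\operatorname{sgn}(x_1-\frac12)$ is not mixed exponentially.

### Methods

Deducing mixing from the two-point motion is the method of [DKK], and $L^2$ spectral gaps for random maps of closed manifolds are studied in [DeD]. Here we obtain the gap by patching local variance estimates, both toward the wall and toward the diagonal.

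The proof of Theorem 3 is independent of this and deterministic. It uses a version of the Peano snake of [ACM] to run a Beneš network [B] at bounded cost per layer. The network only brings cubes next to each other and is later undone exactly, so its layers create no error.

## 2. Proof of Theorem 2

**(ii) implies (i).** Fix $t$ with $Ce^{-\gamma t}\le\frac14$, and let $f$ be real and as in (i). By (1), some realization has $\int f\,(f\circ X_t)\le\frac12\|f\|_2^2$. Since $|u|\le\delta$,
$$\|f\|_2\le\|f\circ X_t-f\|_2\le t\|\delta\nabla f\|_2 .$$

For the rest of this section assume (i). Write $\operatorname{osc}(F;S)=\inf_{a}\int_S|F-a|^2$. This quantity increases with $S$.

### 2.1. A random stirrer

An affine divergence-free field $w$ can be written as $w_i=\sum_j\partial_jN_{ij}$, where $N$ is an antisymmetric polynomial matrix depending linearly on $w$. Multiplying $N$ by a cutoff function **cuts off** $w$ and keeps it divergence free.

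Let $M$ have the normalized Haar distribution on $\{M\in SL_d(\mathbb R):\|M\|<5\}$. Let $b$ be independent of $M$ and uniform on $B(0,6)$. For $|x|\le1$ and $z\neq0$,
$$\operatorname{Law}(Mx+b,\,Mz)\ \ge\ c|z|^{-d}\,\mathrm{Leb}\quad\text{on } B(0,1)\times\{z':\tfrac14|z|\le|z'|\le4|z|\}.\tag2$$
Indeed, given $M$, the point $Mx+b$ is uniform on a ball of radius $6$ containing $B(0,1)$. The map $M\mapsto Me_1$ is a submersion whose image contains the compact annulus $\{\frac14\le|z'|\le4\}$, so its law dominates a multiple of Lebesgue measure there. The law of $M$ is invariant under right multiplication by rotations, which gives (2) for every $z$.

Write $M=e^Ze^S$ measurably, with $Z$ antisymmetric, $S$ symmetric and traceless, and both uniformly bounded. Run the fields $Sx$, $Zx$ and $b$ in succession, with smooth time cutoffs. Cut them off outside a fixed ball containing all trajectories that start in $B(0,1)$.

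This gives a random divergence-free field in $C_c^\infty(B(0,R)\times(0,1))$, with $R=R(d)\ge1$ and a deterministic gradient bound. Its time-one map equals $Mx+b$ on $B(0,1)$. A **stirrer on a ball $B$** is the copy of this field under the translation and dilation taking $B(0,1)$ to $B$. It has the same gradient bound and is supported in the concentric ball $RB$, which we call its *range*.

### 2.2. The random flow

By the Vitali covering lemma there are balls $B_i=B(x_i,r_i)$, with $r_i=\delta(x_i)/(45R^2)$, such that the $\frac1{10}B_i$ are disjoint and the $\frac12B_i$ cover $\Omega$. If two of the balls $15R^2B_i=B(x_i,\delta(x_i)/3)$ meet, their radii differ by a factor of at most $2$. Hence each of them meets boundedly many others.

For each $i$ take a *small* stirrer on $B_i$ and a *large* stirrer on $15RB_i$, all independent. Mark each stirrer independently with probability $\frac12$. Activate a stirrer if it is marked and no other stirrer whose range meets its range is marked. Any one stirrer is active with probability at least $c>0$. Any two stirrers with disjoint ranges are both active with probability at least $c$.

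The active stirrers have disjoint ranges. Their sum is therefore divergence free, uniformly Lipschitz on $\mathbb R^d$, smooth in $\Omega$, and zero outside $\Omega$. Let $\Phi$ be its time-one map.

Use independent copies of this field on successive unit time intervals. Slowing time by a constant factor makes the resulting flow admissible, so it suffices to prove (1) before slowing.

### 2.3. A discrete Poincaré inequality

For $f\in L^2(\Omega)$ we claim that
$$\operatorname{osc}(f;\Omega)\le C\sum_i\operatorname{osc}(f;B_i).\tag3$$
Take a smooth partition of unity $\varphi_i$ subordinate to the $B_i$, with $|\nabla\varphi_i|\le C/r_i$. Let $f_i$ be the mean of $f$ on $B_i$, and set $\tilde f=\sum f_i\varphi_i$. Then
$$\tilde f-f=\sum(f_i-f)\varphi_i,\qquad \nabla\tilde f=\sum(f_i-f)\nabla\varphi_i.$$
By bounded overlap, $\|\tilde f-f\|_2^2+\|\delta\nabla\tilde f\|_2^2\le C\sum_i\operatorname{osc}(f;B_i)$. Applying (i) to $\tilde f$ minus its mean gives (3).

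For $F\in L^2(\Omega^2)$, tensorization of variance gives
$$\operatorname{osc}(F;\Omega^2)\le\int_\Omega\operatorname{osc}(F(\cdot,y);\Omega)\,dy+\int_\Omega\operatorname{osc}(F(x,\cdot);\Omega)\,dx .$$
Apply (3) to each integrand and cover the remaining variable by the balls $B_j$. This yields
$$\operatorname{osc}(F;\Omega^2)\le C\sum_{i,j}\operatorname{osc}(F;B_i\times B_j).\tag4$$

### 2.4. The spectral gap

Put $PF(x,y)=\mathbb EF(\Phi x,\Phi y)$ and $V(x,y)=\operatorname{Var}F(\Phi x,\Phi y)$. Since $\Phi$ preserves measure, $P$ preserves the mean and
$$\int_{\Omega^2}V=\|F\|_2^2-\|PF\|_2^2 .$$
Suppose that for every $(x,y)$ in a set $S$, the law of $(\Phi x,\Phi y)$ dominates $c$ times the uniform distribution on $S$. Then $V\ge c\operatorname{osc}(F;S)/|S|$ on $S$, so
$$\operatorname{osc}(F;S)\le c^{-1}\int_SV.\tag5$$

*Distant balls.* If $RB_i\cap RB_j=\emptyset$, the two small stirrers are both active with probability at least $c$, and they act independently. By (2), inequality (5) applies to $S=B_i\times B_j$.

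*Nearby balls.* Otherwise $B_i\cup B_j\subset5RB_i$. Rescale $15RB_i$ to the unit ball. Then
$$B_i\times B_j\subset T:=\{(x,y):|x|<\tfrac13,\ |y-x|<\tfrac23\}\subset B(0,1)^2 .$$
For $k\ge0$ let $T_k$ be the part of $T$ where $2^{-k-1}\le\frac32|y-x|<2^{-k}$, and let $U_k=T_k\cup T_{k+1}$. We have $|T_k|=2^{-kd}|T_0|$. Applying (2) to the large stirrer with $z=y-x$ shows that (5) holds for each $S=U_k$, with $c$ independent of $k$.

Let $m_k$ be the mean of $F$ on $T_k$. Then $|T_k|\,|m_k-m_{k+1}|^2\le C\operatorname{osc}(F;U_k)$, and so
$$|T_k|^{1/2}|m_k-m_0|\le C\sum_{l<k}2^{-(k-l)d/2}\operatorname{osc}(F;U_l)^{1/2}.$$
Young's convolution inequality now gives
$$\operatorname{osc}(F;B_i\times B_j)\le\sum_k\Big(\operatorname{osc}(F;T_k)+|T_k|\,|m_k-m_0|^2\Big)\le C\sum_k\operatorname{osc}(F;U_k)\le C\int_TV .$$

*Summation.* Each $i$ has boundedly many nearby $j$, and the sets $(15RB_i)^2$ have bounded overlap. So do the sets $B_i\times B_j$. Hence (4) gives
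$$\operatorname{osc}(F;\Omega^2)\le C\big(\|F\|_2^2-\|PF\|_2^2\big).$$
Thus there is $\gamma>0$ with $\|PF\|_2\le e^{-\gamma}\|F\|_2$ for all mean-zero $F$.

In (1) we may assume that $f,g$ are real and both mean-zero. Write $t=n+s$ with $n\in\mathbb N_0$ and $s\in[0,1)$. Let $P_s$ be the two-point operator for time $s$, which is a mean-preserving contraction. By independence,
$$\mathbb E\Big(\int f\,(g\circ X_t)\Big)^2=\langle f\otimes f,\,P^nP_s(g\otimes g)\rangle\le e^{-\gamma n}\|f\|_2^2\|g\|_2^2.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Use the random flow of Theorem 2. Set $\lambda=\gamma/(4d)$ and $e_\xi(x)=e^{i\xi\cdot x}$.

**(a)** Apply (1) to $f=\rho_0$ and $g=e_\xi$, and integrate against $(1+|\xi|^2)^{-d}$. This gives $\mathbb E\|\rho(t)\|_{H^{-d}}^2\le Ce^{-\gamma t}\|\rho_0\|_2^2$. Hence some realization satisfies
$$\sum_{n\ge0}e^{\gamma n/2}\|\rho(n)\|_{H^{-d}}^2\le C\|\rho_0\|_2^2 .$$
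Interpolation with the conserved $L^2$ norm gives the $H^{-1}$ bound at integer times. Over a time interval of length at most $1$, the flow changes $H^1$ norms, and hence $H^{-1}$ norms, by a factor of at most $e$. So the bound holds for all $t$.

Let $0<\sigma\le1$. Test $\rho(t)$ against a $\sigma^{-1}$-Lipschitz cutoff that equals $1$ on $B(x,\varepsilon)$ and $0$ outside $B(x,\varepsilon+\sigma)$. We get
$$\Big|\int_{B(x,\varepsilon)}\rho(t)\Big|\le C(\sigma^{-1}e^{-\lambda t}+\sigma)\|\rho_0\|_\infty .$$
Take $\sigma=e^{-\lambda t/2}$. Since $|B(x,\varepsilon)\cap\Omega|\ge c\varepsilon^d$ for $x\in\Omega$, the average is at most $C\varepsilon^{-d}e^{-\lambda t/2}\|\rho_0\|_\infty$. This proves (a).

**(b)** For functions on $\mathbb R^d$ let $\mathcal B_n(f,g)=\int_\Omega(f-f_\Omega)(g\circ X_n)$, where $f_\Omega$ is the mean of $f$ on $\Omega$. Set
$$D_n^2=\iint\frac{|\mathcal B_n(e_\xi,e_\zeta)|^2}{(1+|\xi|^2)^d(1+|\zeta|^2)^d}\,d\xi\,d\zeta .$$
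By (1), $\mathbb ED_n^2\le Ce^{-\gamma n}$. So some realization has $D_n\le Ce^{-\gamma n/4}$ for all $n$.

Fourier inversion gives $|\mathcal B_n(f,g)|\le CD_n\|f\|_{H^d}\|g\|_{H^d}$. Also $|\mathcal B_n(f,g)|\le\|f\|_2\|g\|_2$. By interpolation,
$$|\mathcal B_n(f,g)|\le Ce^{-\lambda sn}\|f\|_{H^s}\|g\|_{H^s}.$$
Take for $f$ an $H^s(\mathbb R^d)$ extension of $\rho_0$, and pass to non-integer times as in (a). $\blacksquare$

## 4. Folding a hyperbolic flow into a bounded region

We turn to Theorem 3. For open $U\subset\mathbb R^d$, let $\mathcal D(U)$ be the group of time-$T$ maps of divergence-free fields in $C_c^\infty(U\times(0,T))$, with $T$ arbitrary. The **cost** $\|X\|_U$ is the infimum of $T$ over such fields that generate $X$ and satisfy $|\nabla u|\le1$.

Cost is subadditive under composition, and invariant under inversion and under similarities. Maps in finitely many disjoint open sets can be performed simultaneously, so their product costs at most the *maximum* of their costs.

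The **core** of a box is the concentric closed box with half the side lengths. A **domino** is the interior of the union of two congruent cubes sharing a face. A **swap** is a permutation of cubes that is an involution. In Sections 4 and 5, constants depend only on $d$ unless indicated otherwise.

### 4.1. Two standard facts

We use the following consequence of Moser's theorem [Mo]. Let $U$ be connected, let $K\subset U$ be relatively closed, and let $F_0$ be the end of a compactly supported smooth isotopy of $U$ starting at the identity. Suppose that $\det DF_0-1$ vanishes near $K$ and has integral zero over each component of $U\setminus K$. Then some $F\in\mathcal D(U)$ agrees with $F_0$ near $K$.

To see this, apply the compactly supported form of Moser's theorem in each component to correct the Jacobian. Then apply it with a parameter to correct the isotopy. We need two cases.

**(M1)** *Let $K_1,\dots,K_m$ be disjoint closed boxes in a connected open set $U$. Let $L_i$ be affine maps of determinant $1$ such that the $L_iK_i$ are disjoint and lie in $U$. Then some $F\in\mathcal D(U)$ equals $L_i$ on each $K_i$.*

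Here $F_0$ comes from the disc theorem [Hi, Chapter 8], and $U\setminus\bigcup K_i$ is connected.

Let $\Sigma=[-\frac12,\frac12]^2$. A **band** is a smooth embedding $[0,1]\times[-w,w]\to\Sigma$ with Jacobian $1$ whose central arc, the image of $[0,1]\times\{0\}$, has two properties. It meets $\partial\Sigma$ exactly at its endpoints, transversally and away from the corners. It also divides $\Sigma$ into two parts of equal area.

**(M2)** *If two bands $\alpha,\alpha'$ agree near $(0,0)$ and $(1,0)$, then $\alpha'=F\circ\alpha$ near $[0,1]\times\{0\}$ for some $F\in\mathcal D(\operatorname{int}\Sigma)$.*

Here $F_0$ comes from the uniqueness up to isotopy, relative to the ends, of arcs in a disc and of their tubular neighbourhoods. The equal areas give the condition on the integrals.

Both facts will be applied only to finitely many fixed configurations, so no quantitative form is needed.

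### 4.2. The folding lemma

Let $H=\operatorname{diag}(5,\frac15,1,\dots,1)$. For an open cube $Q$ and $S\in\mathcal D(Q)$, define
$$\|S\|_{Q,k}=\|H^kSH^{-k}\|_{H^kQ}.$$
The next lemma says that we may measure cost in these stretched coordinates, at a bounded price for each unit change of $k$.

**Lemma 5.** *There are $\Lambda,C\ge1$ with the following property. For $S_1,\dots,S_m\in\mathcal D(Q)$ and integers $k_1,\dots,k_m\ge0$, with $k_0=k_{m+1}=0$,*
$$\|S_m\cdots S_1\|_{\Lambda Q}\le C\sum_{j=1}^m\|S_j\|_{Q,k_j}+C\sum_{j=0}^m|k_{j+1}-k_j| .$$

*Proof.* We first work in the plane. Let $J$ be the rotation by $\pi/2$.

*Templates.* A *type* is a pair $\tau=(a,b)$ with $a,b\in\{\pm e_1,\pm e_2\}$ and $b\neq-a$. It records the directions in which a path enters and leaves $\Sigma$. For each type fix a band $\alpha_\tau$ such that
$$\alpha_\tau(s,y)=-\tfrac a2+sa+yJa\ \text{ near }s=0,\qquad \alpha_\tau(s,y)=\tfrac b2+(s-1)b+yJb\ \text{ near }s=1 .$$
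For $a=b$, take a rigid motion. Otherwise choose a bisecting arc $\gamma$ with these ends and put $\alpha_\tau(s,y)=\gamma(s)+rJ\gamma'(s)$. Here $r=r(s,y)$ is the small solution of $r|\gamma'|^2+\frac12r^2\det(\gamma'',\gamma')=y$. This is a band for small $w$.

*Subdivision.* Divide $\Sigma$ into $5\times5$ cells. Starting from the middle cell of the left side, the following two sequences of moves (down, right, up, left) visit every cell exactly once:
$$\mathsf{D^2R\,U^3L\,U\,R^2D^4R^2U\,L\,U^3R\,D^2},\qquad \mathsf{D^2R\,U^3L\,U\,R^4D\,L^2D\,R^2D^2L\,U\,L\,D}.$$
They end at the middle cells of the right and bottom sides, respectively. By symmetry, each type thus determines a chain of $25$ cells, each with its own type.

Start with the cell $[0,1]\times[-\frac12,\frac12]$ of type $(e_1,e_1)$ and iterate. At level $k$ we obtain a chain of $25^k$ cells of side $5^{-k}$, with centres $c_i$ and types $\tau_i$, where $0\le i<25^k$. Define
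$$\beta_k(i+s,y)=c_i+5^{-k}\alpha_{\tau_i}(s,y)\quad(0\le s\le1),\qquad Y_k(s,y)=\beta_k(25^ks,y).$$
The pieces join smoothly. On $\mathcal R=[0,1]\times[-w,w]$, the map $Y_k$ has Jacobian $1$, and $Y_0$ is the identity. On $H^k\mathcal R$, the map $\Gamma_k=Y_kH^{-k}$ is given by $\Gamma_k(z)=\beta_k(5^kz)$. Therefore
$$|D\Gamma_k|+|(D\Gamma_k)^{-1}|\le C,\qquad|D^2\Gamma_k|\le C5^k.\tag6$$

*Passing from level $k$ to level $k+1$.* For each type $\tau$, let $\alpha'_\tau$ be the concatenation of the $25$ small bands in its subdivision, parametrized by $s\in[0,1]$. Its central arc bisects every subcell, and hence bisects $\Sigma$. Near $s=0$ it equals $-\frac a2+5sa+\frac y5Ja$, and the analogous formula holds near $s=1$.

Let $E$ be the time-one map of $(\partial_2\psi,-\partial_1\psi)$, where $\psi=(\log5)x_1x_2\chi(x)$. Here $\chi$ is a cutoff equal to $1$ near $0$ and supported in a small disc. Then $E=\operatorname{diag}(5,\frac15)$ near $0$, and $E$ preserves every quadrant and half-axis. Choose the radius of the disc less than $\frac14$, and so small that each central arc meets the discs about its endpoints only in its straight end segments.

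Let $E_\tau$ consist of copies of $E$ at the two endpoints, with first axes along $a$ and $b$. It preserves $\Sigma$ and the central arc. So $E_\tau\alpha_\tau$ is a band, and it agrees with $\alpha_\tau'$ near $(0,0)$ and $(1,0)$. By (M2) there is $F_\tau\in\mathcal D(\operatorname{int}\Sigma)$ with $F_\tau E_\tau\alpha_\tau=\alpha'_\tau$ near $[0,1]\times\{0\}$. There are finitely many types, so after decreasing $w$ once, this identity holds on $\mathcal R$ for all $\tau$.

Define $G_k$ in two steps. First apply rescaled copies of $E$ simultaneously at all junctions and at both ends of the level-$k$ chain. Then apply the rescaled maps $F_{\tau_i}$ simultaneously in all cells. The maps $G_k$ have bounded cost and are supported in a fixed square, and $G_kY_k=Y_{k+1}$ on $\mathcal R$. Extend $Y_k$ to the plane as $G_{k-1}\cdots G_0$.

*Conclusion.* By scaling and translation, assume that $Q=(0,w)^d$. If $d\ge3$, multiply the planar fields by a fixed cutoff in $(x_3,\dots,x_d)$ equal to $1$ on $[0,w]^{d-2}$. We obtain $Y_k\in\mathcal D(\Lambda Q)$ such that $\|Y_kY_l^{-1}\|_{\Lambda Q}\le C|k-l|$ and (6) holds on $H^kQ$.

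Let $v$ be divergence free and compactly supported in $H^kQ$, with $|\nabla v|\le1$. This box has width $5^{-k}w$ in the second direction, so $|v|\le5^{-k}$. By (6), the push-forward $(D\Gamma_k\,v)\circ\Gamma_k^{-1}$ has gradient at most $C$. It is divergence free because $\Gamma_k$ preserves volume. Hence
$$\|Y_kSY_k^{-1}\|_{\Lambda Q}\le C\|S\|_{Q,k}.$$
With $\tilde S_j=Y_{k_j}S_jY_{k_j}^{-1}$, the lemma follows from the identity
$$S_m\cdots S_1=Y_{k_m}^{-1}\tilde S_m\,(Y_{k_m}Y_{k_{m-1}}^{-1})\,\tilde S_{m-1}\cdots(Y_{k_2}Y_{k_1}^{-1})\,\tilde S_1Y_{k_1}.\qquad\blacksquare$$

## 5. Rearrangements away from the wall

### 5.1. Exact routing of cores

**Lemma 6.** *Divide an open cube $Q$ into $5^{nd}$ congruent cubes, and let $\pi$ be any permutation of them. Some $X\in\mathcal D(\Lambda Q)$ of cost at most $Cn$ agrees with $\pi$ on every core.*

*Proof.* We use König's theorem: an $r$-regular bipartite multigraph has a proper edge colouring with $r$ colours. Assume that $Q=(0,1)^d$, and put $h=5^{-n}$.

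First suppose that $\pi$ changes only the second coordinate. For $0\le k\le n$, the *$k$-tiles* are the boxes of the grid with side lengths $(5^{-k}h,5^kh,h,\dots,h)$. For $k<n$, the *$k$-blocks* are the boxes of the grid with side lengths $(5^{-k}h,5^{k+1}h,h,\dots,h)$. A $k$-block consists of five $k$-tiles stacked along $e_2$. It also consists of five $(k+1)$-tiles placed side by side along $e_1$.

The map $H^k$ sends every $k$-block to a box of one fixed shape. By (M1), each of the $120$ bijections from its $k$-tiles to its $(k+1)$-tiles is realized by a *switch*. This is a map supported in the block that sends each core onto the corresponding core by $H^{-1}$ followed by a translation.

A *$k$-layer* consists of one switch in every $k$-block. We use the same $120$ models for all blocks and all $k$, so every $k$-layer $S$ satisfies $\|S\|_{Q,k}\le C$.

We claim that every permutation of the $k$-tiles that changes only the second coordinate is realized on cores by layers of index $k,\dots,n-1$, followed by inverse layers of index $n-1,\dots,k$. We argue by descending induction. For $k=n$, each column contains one tile and there is nothing to prove.

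For $k<n$, draw for each tile an edge from its block to the block of its destination. This bipartite multigraph is $5$-regular, so it has a proper $5$-colouring. The first layer sends a tile of colour $r$ to the $r$-th $(k+1)$-tile of its block. The final inverse layer takes it from the $r$-th $(k+1)$-tile of the destination block to its destination. In between, we need a permutation of $(k+1)$-tiles that changes only the second coordinate, and the induction hypothesis provides it. The linear parts cancel, so each core is translated.

Taking $k=0$ and applying Lemma 5 gives cost at most $Cn$. The same holds for every other coordinate direction.

Finally, a permutation of a finite product $I\times I'$ is a product of three permutations that change only the $I$-, the $I'$- and the $I$-coordinate, respectively. This follows by colouring, with the elements of $I$, the multigraph that joins initial and final $I'$-coordinates. By induction on $d$, any $\pi$ is a product of $2d-1$ permutations that each change one coordinate. $\blacksquare$

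### 5.2. A swap at logarithmic cost

Lemma 6 does not control the fluid between the cores. The next lemma does, for a single pair.

**Lemma 7.** *Let $D$ be a domino of unit cubes, and let $\pi$ be the swap of its two cores. For every $\kappa$ there is $X\in\mathcal D(D)$ with $\|X\|_D\le C\log\frac1\kappa$ and $|\{X\neq\pi\}|\le\kappa$.*

*Proof.* Consider measure-preserving bijections $F$ of $\mathbb R^d$, modulo null sets. Write $F\in\mathcal G(U)$ if there is $C_F$ such that, for every $\kappa$, some $X\in\mathcal D(U)$ satisfies
$$\|X\|_U\le C_F\log\tfrac1\kappa,\qquad|\{X\ne F\}|\le\kappa.$$
Then $\mathcal G(U)$ is a group containing $\mathcal D(U)$. Let $\mathcal G$ be the union of these groups over bounded $U$. It is invariant under conjugation by similarities. We must show that $\pi\in\mathcal G(D)$.

*Step 1: a slip.* We construct $F\in\mathcal G$ such that, on $[-1,1]^d$,
$$F(x)=x\ \text{ for }x_1<0,\qquad F(x)=x+3e_2\ \text{ for }x_1>0 .$$
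Choose $\chi\in C_c^\infty((\frac1{25},25))$ with $\sum_{k\in\mathbb Z}\chi(25^ks)=1$ for $s>0$. For $k\ge0$ put $\psi_k(s)=3s\chi(25^ks)$. Then $\sum_{k\ge0}\psi_k'=3$ on $(0,1)$, and $m=\max|\psi_k'|$ does not depend on $k$.

Let $\eta(x_2,\dots,x_d)$ be a cutoff equal to $1$ on $[-2-2m,2+2m]^{d-1}$. Let $S_k$ be the time-one map of
$$v_k=\big(-\psi_k(x_1)\,\partial_2\eta,\ \psi_k'(x_1)\,\eta,\ 0,\dots,0\big).$$
All the $v_k$ are supported in one open cube $Q$. Direct computation gives
$$H^kv_k(H^{-k}z)=5^{-k}v_0(5^kz_1,5^kz_2,z_3,\dots,z_d).$$
Hence $\|S_k\|_{Q,k}\le C$.

The $S_k$ with $k$ even have disjoint supports, so their infinite product $F_{\rm even}$ is well defined. The partial product over $k\le K$ differs from it on a set of measure $O(25^{-K})$, and has cost $O(K)$ by Lemma 5. So $F_{\rm even}\in\mathcal G$, and likewise $F_{\rm odd}\in\mathcal G$.

Let $F=F_{\rm odd}F_{\rm even}$. Points of $[-1,1]^d$ remain in the region where $\eta=1$, and are displaced by $\sum_k\psi_k'(x_1)e_2$. So $F$ is the required slip.

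*Step 2: for every permutation $\sigma$ of a finite grid on a cube $P$, some element of $\mathcal G$ equals $\sigma$ on $P$.* Given finitely many disjoint closed boxes, we can cut one of them along a hyperplane $\{x_i=c\}$ and separate the two pieces by translations. To do this, translate the other boxes far away using (M1), and then apply a similar copy of the slip.

Repeating this finitely often gives $W\in\mathcal G$ that translates the grid cubes of $P$ onto disjoint closed cubes. By (M1), some smooth $S\in\mathcal G$ permutes these cubes by translations according to $\sigma$. Then $W^{-1}SW=\sigma$ on $P$.

*Step 3: removing the action outside $P$.* Let $\sigma,\sigma'$ be permutations of a grid on $P$. Choose $g\in\mathcal G$ equal to $\sigma$ on $P$. It is the identity outside some larger cube $P'$, which we may take to be a union of cubes of the extended grid. By Step 2 applied to $P'$, choose $g'\in\mathcal G$ equal to $\sigma'$ on $P$ and to the identity on $P'\setminus P$.

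Both maps preserve $P$, $P'\setminus P$ and $\mathbb R^d\setminus P'$. On each of the last two sets, one of the maps is the identity. So the commutator $[g,g']$ equals $[\sigma,\sigma']$ on $P$ and is the identity elsewhere. Commutators generate the alternating group. Hence $\mathcal G$ contains every even permutation of a grid, extended by the identity.

A transposition of two grid cubes is a product of $2^d$ transpositions of the twice finer grid, so it is even there. Thus the swap of some pair of disjoint closed cubes lies in $\mathcal G$. All sufficiently small copies of this swap, suitably placed, lie in $\mathcal G(D)$.

Conjugating by (M1) shows that the swap of any two sufficiently small, congruent, disjoint closed cubes in $D$ lies in $\mathcal G(D)$. After subdividing the two cores, $\pi$ is a finite product of such swaps. $\blacksquare$

### 5.3. Route, swap, and undo

**Proposition 8.** *Let $Q$ be an open unit cube, and let $\pi$ be a swap of any number of cubes of side $s$ in $Q$. For every $\kappa$, some $X\in\mathcal D(15\Lambda Q)$ of cost at most $C\log\frac1{s\kappa}$ satisfies $|\{X\ne\pi\}|\le\kappa$.*

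*Proof.* Subdivide into cubes of side $s'=s/10$. The two centres in each exchanged pair are then at $\ell^\infty$-distance at least $10s'$. Each pair comes within this distance of boundedly many other pairs. So $\pi$ is a product of boundedly many swaps, in each of which all the centres are $10s'$-separated. It suffices to treat one such swap.

Take a cube $Q'$ concentric with $Q$, of side $2s'5^n\in[3,15)$, with its grid of side $2s'$. Translate each of our cubes onto the core of a grid cube containing its centre. This can be done simultaneously and at bounded cost, using cut-off constant fields in disjoint cubes of side $8s'$.

Next, use Lemma 6 to move the pairs onto the pairs of cores of disjoint dominoes. Enough dominoes are available, because the grid has a Hamiltonian path. The composite map $Z$ costs at most $C(n+1)$ and is a translation on each of our cubes.

Let $\pi'$ swap the two cores in each of these dominoes. Then $\pi=Z^{-1}\pi'Z$ exactly, including on the fluid between the cubes.

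Apply Lemma 7 simultaneously in all the dominoes, with relative error $15^{-d}\kappa$. This gives $S$ of cost at most $C\log\frac1\kappa$ with $|\{S\ne\pi'\}|\le\kappa$. Since $Z$ preserves measure, $X=Z^{-1}SZ$ is as required. $\blacksquare$

## 6. Bringing the boundary layer inside

From now on $\Omega$ is a bounded Lipschitz domain, and constants may depend on it. The uniform cone condition and the local graph representation give $a\ge1$ and $r_*>0$ with the following properties.

**(L1)** If $0<r\le\delta(x)\le r'\le r_*$, then $x$ is joined to $\{\delta=r'\}$ by a segment of length at most $ar'$ on which $r/a\le\delta\le r'$.

**(L2)** For all $z\in\mathbb R^d$ and $r,r'>0$,
$$|\{0<\delta<r\}\cap B(z,r')|\le ar(r')^{d-1},\qquad|\{0<\delta<r\}|\le ar.$$

Fix an open cube $Q_0$ with $15\Lambda Q_0\subset\Omega$, and let $Q_1$ be its core.

**Lemma 9.** *There are $m,c,C$ such that for every $r\in(0,\frac12]$ there are $Z_1,\dots,Z_m\in\mathcal D(\Omega)$ with the following properties. Each $Z_i$ has cost at most $C\log\frac1r$ and is the identity on $Q_1$. Every cube of side at most $cr$ that meets $\{\delta\ge r\}$ is translated into $Q_0$ by some $Z_i$.*

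The important point is that $m$ does not depend on $r$.

*Proof.* Put $b=1/(10a\sqrt d)$. Fix $\bar r\le r_*$ such that $\delta>2\bar r$ on $Q_0$. Let $L\ge36$ be a constant to be chosen below. Choose
$$r_0\in\{\bar r,\ \bar r/\sqrt L\},\qquad\theta\in\{0,\tfrac14,\tfrac12,\tfrac34\}^d,\qquad\nu\in(\mathbb Z/\lceil L/b\rceil\mathbb Z)^d.$$
There are boundedly many such choices.

Put $r_k=r_0L^{-k}$. Let $\mathcal Q_k$ be the grid of cubes $br_k(j+\theta+[0,1]^d)$, $j\in\mathbb Z^d$. These cubes have diameter $r_k/(10a)$. We distinguish two kinds of cubes in $\mathcal Q_k$.

- For $k\ge1$, a *source* is a cube whose index $j$ lies in the class $\nu$ and which meets the layer $\{3r_k\le\delta\le r_{k-1}/2\}$. The centres of the sources are $r_{k-1}$-separated.
- For $k\ge0$, let $N_k$ be a maximal $(r_k/2)$-separated subset of $\{\delta=r_k\}$. For each $z\in N_k$, choose a cube $D_z\in\mathcal Q_k$ containing $z$, and call it a *depot*. The depots of a given level are disjoint.

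*One step.* For $k\ge1$ we construct $G_k\in\mathcal D(\{0<\delta<2r_{k-1}\})$ of bounded cost. It will translate the core of every level-$k$ source or depot into the core of a level-$(k-1)$ depot.

Let $q$ be a level-$k$ source or depot. By (L1) and the maximality of $N_{k-1}$, some point of $q$ is joined to some $z\in N_{k-1}$ by a path of length at most $2ar_{k-1}$ on which $r_k/a\le\delta\le\frac32r_{k-1}$. Assign $q$ to $z$.

At most $C_1L^{d-1}$ cubes are assigned to any one $z$, with $C_1$ independent of $L$. For sources this follows from their separation. For depots $D_{z'}$ it follows from (L2), because the balls $B(z',r_k/4)$ are disjoint and lie in $\{0<\delta<2r_k\}\cap B(z,3ar_{k-1})$.

On the other hand, the core of $D_z$ contains at least $(L/4)^d$ cubes of $\mathcal Q_k$. Fix $L$ so that $(L/4)^d\ge C_1L^{d-1}$. We can then give each $q$ its own target $q'\in\mathcal Q_k$ inside the core of the depot to which it is assigned. Targets lie in $\{\delta\ge0.9\,r_{k-1}\}$, so no target is a level-$k$ source or depot.

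Follow the path from $q$ and continue inside $D_z$. This joins $q$ to $q'$ by a chain of distinct, face-adjacent cubes of $\mathcal Q_k$. The chain lies in $\{0<\delta<2r_{k-1}\}$ and within distance $3ar_{k-1}$ of $q$. Since $L$ is now fixed, each chain has bounded length and shares cubes with boundedly many other chains.

The transposition $(q\,q')$ is a product of boundedly many adjacent transpositions along its chain. Realize each of these on cores by a similar copy of one fixed map supported in a domino, given by (M1). The product exchanges the cores of $q$ and $q'$ by translations and fixes all other cores of $\mathcal Q_k$.

Split the chains into boundedly many families with no shared cubes, and treat the chains of each family simultaneously. This defines $G_k$.

*Iteration.* Sources of level $j<k$ lie in $\{\delta>2r_{k-1}\}$, so $G_k$ fixes them. Hence $G=G_1\cdots G_K$ translates the core of every source of level at most $K$ into a level-$0$ depot. It costs at most $CK$ and is the identity on $Q_0$.

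Let $K\ge1$ be minimal with $3\bar rL^{-K}\le r$. Then $K\le C\log\frac1r$, and $cr\le br_K/4$ if $c$ is small. Since $L\ge36$, the layers with $1\le k\le K$, for the two values of $r_0$ together, cover $\{r\le\delta\le\bar r/2\}$.

A cube of side at most $cr$ that meets this set lies in the core of a source, for suitable $r_0,\theta,\nu$. If the cube meets $\{\delta>\bar r/2\}$ instead, use $G=\mathrm{id}$. In either case, for small $c$, one of boundedly many maps $G$ translates the cube into the fixed compact set $\{\delta\ge\bar r/(2\sqrt L)\}$.

Cover this compact set by the interiors of finitely many small closed cubes $P_l\subset\Omega$. Take them small enough that each is contained in $Q_0$ or disjoint from $Q_1$, and that each has a translate in $Q_0\setminus Q_1$. By (M1), some $W_l\in\mathcal D(\Omega)$ translates $P_l$ into $Q_0$ and is the identity on $Q_1$. If $P_l\subset Q_0$, take $W_l=\mathrm{id}$.

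Decrease $c$ according to the Lebesgue number of this cover. The maps $W_lG$ are the required $Z_i$. $\blacksquare$

## 7. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Every finite permutation is a product of two involutions, so we may assume that $\pi$ is a swap. Errors add under composition of measure-preserving maps. It suffices to achieve error $C\kappa$ at cost $C\log\frac1{h\kappa}$.

Apply Lemma 9 with $r=\kappa$. We may assume that its constant $c$ is much smaller than the side of $Q_1$. Subdivide the cubes to a common side $s$ with
$$\tfrac12\min(h,c\kappa)\le s\le\min(h,c\kappa).$$
Discard every exchanged pair in which one of the cubes misses $\{\delta\ge\kappa\}$. By (L2), this changes $\pi$ on a set of measure at most $2a\kappa$.

Sort the remaining pairs $(q,q')$ into $m^2$ groups, according to indices $(i,i')$ such that $Z_i$ translates $q$ into $Q_0$ and $Z_{i'}$ translates $q'$ into $Q_0$.

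The cube $Q_1$ contains $N_s\ge c's^{-d}$ cubes of a grid of side $s$, while there are at most $|\Omega|s^{-d}$ pairs. So we can split each group into boundedly many subgroups of at most $N_s/(2^{d+1}+1)$ pairs. One pair overlaps at most $2^{d+1}$ of these grid cubes. Within a subgroup we can therefore give each pair $(q_j,q_j')$ its own grid cube $p_j\subset Q_1$ that overlaps no cube of the subgroup.

Let $\sigma$ swap $q_j$ with $p_j$ for all $j$, and let $\sigma'$ swap $q'_j$ with $p_j$ for all $j$. The swap belonging to the subgroup is $\sigma\sigma'\sigma$.

The maps $Z_i\sigma Z_i^{-1}$ and $Z_{i'}\sigma'Z_{i'}^{-1}$ are swaps of cubes of side $s$ in $Q_0$. By Proposition 8, rescaled to $Q_0$, each is realized in $\mathcal D(\Omega)$ with error $\kappa$ at cost $C\log\frac1{s\kappa}\le C'\log\frac1{h\kappa}$. Conjugating back leaves the error unchanged and adds at most $C\log\frac1\kappa$ to the cost. The total number of factors is bounded in terms of $\Omega$, which proves the theorem. $\blacksquare$

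*Proof of Corollary 4.* Refine the grid to side $h'=h/\lceil2/\kappa\rceil\le\kappa/2$. Let $\pi$ be a permutation of this grid that takes $A'$ to an initial segment in lexicographic order. Then $\pi(A')$ differs from $\{x\in\Omega:x_1<|A'|\}$ by a set of measure at most $h'$. That slab differs from $\{x\in\Omega:x_1<|A|\}$ by measure at most $\eta$.

Apply Theorem 3 with error $\kappa/4$. Then $|X_T(A')\triangle\pi(A')|\le\kappa/2$ and $|X_T(A)\triangle X_T(A')|\le\eta$. Adding the four errors gives $2\eta+\kappa$. $\blacksquare$
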